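# On Standard Models of Quantitative Higher-Order Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago, Honsell, Lenisa and Pistone give a completeness theorem for quantitative λ-theories with respect to algebras whose function types may omit most non-expansive maps. We prove completeness with respect to standard models, whose function spaces are the actual exponentials of the category Met of metric spaces. After two rules are added, the result holds for every typed or untyped theory over a countable signature whose axioms are stable under scaling. This includes all theories with unconditional axioms. For the pure calculus the two rules are redundant. As a consequence, Met has a reflexive object whose theory is exactly λβη, and so does the category of Hausdorff k-spaces. Counterexamples show that countability, scaling and the additional rules cannot be dropped.

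## 1 Introduction

A completeness theorem becomes more informative as its class of models becomes smaller. For the λ-calculus, the basic distinction is between general models, in which a function type contains enough functions to interpret the terms, and standard models, in which it contains all the morphisms of some ambient category. Completeness for general models comes from a term model. Completeness for standard models is more delicate. Over sets it holds for the pure simply typed calculus [11], but fails for the untyped calculus by Cantor's theorem.

The same distinction arises when equivalences between programs are replaced by distances. Dal Lago, Honsell, Lenisa and Pistone [6] extend the quantitative equational logic of Mardare, Panangaden and Plotkin [17] to the λ-calculus. Their central result is soundness and completeness for *quantitative λ-algebras*, which are general models in the above sense. They also exhibit obstacles to anything more standard: Met is not cartesian closed, and no non-trivial untyped algebra is compact. To our knowledge, not even one non-trivial standard untyped model in Met was known.

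We show that standard models are in fact numerous enough for completeness. Our contributions are the following.

(i) We axiomatize validity in standard models, for all *scalable* theories over countable signatures (Theorem 8). The proof embeds every countable algebra with exponentiable, bounded carriers isometrically into one in which every continuous map is representable (Theorem 9). This is in Sections 3 and 4.

(ii) For the pure calculus we prove completeness for standard models without additional rules. We obtain reflexive objects with theory λβη both in Met and in Hausdorff k-spaces. This is in Section 5.

(iii) We show that Theorem 8 fails without its additional rules, without countability, and without scalability. It also fails if the carriers are required to be complete. This is in Section 6.

## 2 Preliminaries on Metric Spaces

Metric spaces are separated and have distances in $[0,\infty]$. The morphisms of Met are the non-expansive maps, and products carry the maximum metric. For non-expansive $f,g:X\to Y$, put
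$$\Xi(f,g)=\inf\{\epsilon\mid d(fx,gy)\le\max(\epsilon,d(x,y))\text{ for all }x,y\}.$$
Thus $\Xi(f,g)\le\epsilon$ iff, for every rational $\delta>\epsilon$, $d(x,y)\le\delta$ implies $d(fx,gy)\le\delta$. When the exponential $Y^X$ exists, it is $(\mathrm{Met}(X,Y),\Xi)$ [6, §2].

**Definition 1.** A metric space is *intrinsic* if its distances are finite and, whenever $\alpha,\beta>0$ and $d(x,y)<\alpha+\beta$, some $z$ satisfies $d(x,z)<\alpha$ and $d(z,y)<\beta$.

A space with finite distances is exponentiable in Met iff it is intrinsic [4]. In particular, $\Xi$ obeys the triangle inequality when the domain is intrinsic. Completions, dense subspaces and non-expansive retracts of intrinsic spaces are intrinsic. In a complete intrinsic space, any two points are joined by paths of length arbitrarily close to their distance [3, Thm. 2.4.16].

We use three classical facts, writing $\mathfrak c=2^{\aleph_0}$.

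- **(F1)** A continuous map from a subspace of a metrizable space into a complete metric space extends continuously to a $G_\delta$ set (Kuratowski [14, 3.8]).
- **(F2)** A Polish space has at most $\mathfrak c$ analytic subsets, and each uncountable one has cardinality $\mathfrak c$ [14].
- **(F3)** If countably many pairwise disjoint closed sets cover $[0,1]$, one of them is $[0,1]$ (Sierpiński [9, 6.1.27]).

## 3 Quantitative λ-Theories and Algebras

As in [6], fix a set $T$ of types with a binary operation $\to$, and a $T$-sorted signature $\Sigma$ containing the application symbols. The untyped calculus is the case of a single type. Unless stated otherwise, $T$ and $\Sigma$ are countable. Terms are taken up to α-conversion.

An *equation* $t\simeq_\epsilon s$ has an index $\epsilon\in\mathbb Q_{\ge0}$. An *inference* $\Gamma\vdash\phi$ has finitely many hypotheses. It is *basic* if these relate variables, and *unconditional* if there are none. A *theory* $\mathcal U$ is given by a set of basic inferences, its axioms, and may be declared *extensional*.

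**Definition 2 (Consequence).** The relation $\vdash_{\mathcal U}$ is the least one that contains the axioms and the inferences

- $\vdash t\simeq_0t$, and $t\simeq_\epsilon s\vdash s\simeq_{\epsilon+\delta}t$, and $t\simeq_\epsilon s,\ s\simeq_\delta u\vdash t\simeq_{\epsilon+\delta}u$;
- $\{t_l\simeq_\epsilon s_l\}_l\vdash\sigma(\vec t)\simeq_\epsilon\sigma(\vec s)$, for $\sigma\in\Sigma$;
- the β-equations and, if $\mathcal U$ is extensional, the η-equations, all with index $0$;

and is closed under assumption, cut, capture-avoiding substitution and the following rules.

- **(Arch)** From $\Gamma\vdash t\simeq_\delta s$ for all $\delta>\epsilon$, infer $\Gamma\vdash t\simeq_\epsilon s$.
- **(ξ)** From $\Gamma,x\simeq_\delta y\vdash t[x/v]\simeq_\delta s[y/v]$ for all $\delta>\epsilon$, infer $\Gamma\vdash\lambda v.t\simeq_\epsilon\lambda v.s$. Here $x,y$ are distinct and fresh.

The relation $\vdash^*_{\mathcal U}$ is closed under two further rules.

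- **(Mid)** From $\Gamma\vdash t\simeq_\gamma s$ and $\Gamma,t\simeq_\alpha z,z\simeq_\beta s\vdash\phi$, infer $\Gamma\vdash\phi$. Here $\alpha,\beta>0$, $\gamma<\alpha+\beta$, and $z$ is fresh.
- **(Fin)** From $\Gamma,t\simeq_ns\vdash\phi$ for all $n\in\mathbb N$, infer $\Gamma\vdash\phi$.

**Remark 3.** In [6], the ξ-rule uses equations annotated with a set $X$ of locally quantified variables. Such an equation can be read here as $\lambda X.t\simeq_\epsilon\lambda X.s$. We prefer eigenvariables for the following reason. Read literally, the rules (Abstraction) and (Subst) in the arXiv version of [6] turn a pointwise bound $fy\simeq_\epsilon gy$ into a locally quantified one, which is unsound in the interval algebra of that paper. We therefore prove the general completeness theorem for our formulation below.

**Definition 4 (Algebra).** An *algebra* $A$ consists of non-empty metric spaces $A_i$ for $i\in T$, non-expansive operations interpreting $\Sigma$, and an element $[c]$ for each closed abstraction $c$. Abstractions are interpreted by
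$$[\![\lambda x.t]\!]_\rho=[\lambda\vec y.\lambda x.t]\cdot\rho(\vec y),$$
where $\vec y$ lists the free variables in a fixed order. Write $\mathbf 1=[\lambda f.\lambda x.fx]$ at each type, and $\hat a$ for the map $x\mapsto a\cdot x$. We require:

- **(A1)** $[\![\lambda x.t]\!]_\rho\cdot a=[\![t]\!]_{\rho[a/x]}$ and $\mathbf 1\cdot[\![\lambda x.t]\!]_\rho=[\![\lambda x.t]\!]_\rho$;
- **(A2)** $d(\mathbf 1a,\mathbf 1b)\le\Xi(\hat a,\hat b)$.

The algebra is *extensional* if $\mathbf 1a=a$ for all $a$.

This presents the quantitative λ-algebras of [6] in the style of Meyer [18]. Condition (A1) consists of first-order equations. Since application is non-expansive, (A2) is in fact an equality, and the usual substitution lemma follows by induction.

An inference is *valid* in $A$ if every valuation satisfying its hypotheses satisfies its conclusion, where $t\simeq_\epsilon s$ means $d([\![t]\!],[\![s]\!])\le\epsilon$. A *model* of $\mathcal U$ validates its axioms, and is extensional if $\mathcal U$ is.

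Put $\mathsf K=\lambda xy.x$ and $\mathsf K'=\lambda xy.y$. As observed in [6], $d(a,b)=d(\mathsf Kab,\mathsf K'ab)\le d(\mathsf K,\mathsf K')$. Hence, if all distances are finite, every carrier is bounded.

**Definition 5 (Standard Algebra).** An algebra is *intrinsic* if all its carriers are. It is *full* if every non-expansive map $A_i\to A_j$ is of the form $\hat a$. It is *standard* if it is intrinsic and full.

In a standard algebra, $\hat a\mapsto\mathbf 1a$ exhibits the exponential $A_j^{A_i}$ of Met as a retract of $A_{i\to j}$. In the extensional case it is an isometry onto $A_{i\to j}$. Standard algebras are thus the usual categorical models built from bounded exponentiable objects of Met.

**Theorem 6.** *The relation $\vdash_{\mathcal U}$ is sound and complete for the models of $\mathcal U$, and $\vdash^*_{\mathcal U}$ is sound and complete for its intrinsic models. In both cases countable models suffice.*

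*Proof.* Soundness is checked rule by rule and holds for signatures of any size. For (ξ), use (A1), (A2) and the description of $\Xi$ in Section 2.

For completeness we use Henkin's method of witnesses. Write $\vdash$ for either relation, and suppose $\Gamma\nvdash\phi$. We build increasing finite sets $\Gamma_n,\Delta_n$, starting from $\Gamma$ and $\{\phi\}$, so that $\Gamma_n$ derives no member of $\Delta_n$. Each of the following countably many tasks is treated infinitely often, the last two only for $\vdash^*_{\mathcal U}$.

1. If $\Gamma_n\nvdash t\simeq_\epsilon s$, add to $\Delta_n$ an underivable $t\simeq_\delta s$ with $\delta>\epsilon$. One exists by (Arch).
2. If $\Gamma_n\nvdash\lambda v.t\simeq_\epsilon\lambda v.s$, take fresh $x,y$ and some $\delta>\epsilon$ for which the premise of (ξ) fails. Add $x\simeq_\delta y$ to $\Gamma_n$, and $t[x/v]\simeq_\delta s[y/v]$ to $\Delta_n$. The old members of $\Delta_n$ remain underivable, since substituting $x$ for $y$ discharges the new hypothesis.
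3. If $\Gamma_n\vdash t\simeq_\gamma s$, with $\alpha,\beta>0$ and $\gamma<\alpha+\beta$, add $t\simeq_\alpha z$ and $z\simeq_\beta s$ to $\Gamma_n$, with $z$ fresh. This is safe by (Mid).
4. Add $t\simeq_ms$ to $\Gamma_n$. By (Fin) and the finiteness of $\Delta_n$, this is safe for large $m$.

Let $d(t,s)$ be the infimum of the $\epsilon$ such that some $\Gamma_n$ derives $t\simeq_\epsilon s$. By task 1, for rational $\epsilon$, we have $d(t,s)\le\epsilon$ iff some $\Gamma_n$ derives $t\simeq_\epsilon s$.

Let $A$ consist of the terms modulo distance $0$, with $[c]$ the class of $c$. Its operations are non-expansive, and by β the interpretation of a term is the class of the corresponding substitution instance. Condition (A1) follows from β and (ξ), and the axioms hold by substitution and cut.

If $d(\mathbf 1a,\mathbf 1b)>\epsilon$, task 2 supplies $x,y$ and $\delta>\epsilon$ with $d(x,y)\le\delta<d(ax,by)$. This proves (A2). Tasks 3 and 4 make $A$ intrinsic. Finally, the identity valuation satisfies $\Gamma$ and refutes $\phi$. ∎

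## 4 Completeness for Standard Algebras

**Definition 7.** A theory is *scalable* if, for every rational $c\ge1$, multiplying all the indices of an axiom by $c$ gives an inference derivable in $\vdash_{\mathcal U}$.

Every theory with unconditional axioms is scalable. So are Lipschitz conditions on operations, the ultrametric inequality, and the Kantorovich and Wasserstein axioms of [17] with rational coefficients.

**Theorem 8 (Standard Completeness).** *Let $\mathcal U$ be a scalable theory over a countable signature. Then $\Gamma\vdash^*_{\mathcal U}\phi$ iff $\Gamma\vdash\phi$ is valid in every standard model of $\mathcal U$.*

An isometric embedding of algebras preserves refuting valuations. Theorem 8 therefore follows from Theorem 6 and the next result.

**Theorem 9 (Embedding).** *Every countable intrinsic algebra $A$ embeds isometrically into a separable standard algebra $B$ that is a model of every scalable theory of which $A$ is a model. Moreover, every continuous map $B_i\to B_j$ is of the form $\hat b$.*

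The rest of this section proves Theorem 9. We place planes of algebraically independent points in a weighted power of $A$. We then select some of these points so that every continuous map is forced to be polynomial along each plane.

### The Ambient Algebra

Let $N$ be the completion of $A$. Put $M_i=N_i^{\mathbb N}$, with coordinatewise operations and
$$d(x,y)=\sup_{n\ge0}2^{-n}d(x_n,y_n).$$
Since $N_i$ is bounded, this metric induces the product topology, so $M_i$ is Polish. We identify $A$, isometrically, with the constant sequences with values in $A$.

**Lemma 10.** *Every dense subset of $M$ containing $A$ and closed under the operations is an intrinsic algebra. It is a model of every scalable theory of which $A$ is a model.*

*Proof.* Equations, including (A1) and extensionality, pass to completions, powers and subalgebras. The carriers of $N$ are intrinsic. Those of $M$ are too, by choosing intermediate points coordinatewise, and so are their dense subspaces.

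We check (A2). If $a_k\to a$ and $b_k\to b$ with $a_k,b_k\in A$, the triangle inequality for $\Xi$ over $N$ gives
$$d(\mathbf 1a_k,\mathbf 1b_k)\le\Xi(\hat a_k,\hat b_k)\le d(a_k,a)+\Xi(\hat a,\hat b)+d(b,b_k).$$
So (A2) holds in $N$. Next, suppose $\Xi(\hat a,\hat b)\le\epsilon$ in $M$. Testing on arguments that differ only at coordinate $n$ gives $\Xi(\hat a_n,\hat b_n)\le2^n\epsilon$. So (A2) holds in $M$. Restricting to a dense subspace does not change $\Xi$.

Now consider an axiom $\Gamma\vdash t\simeq_\epsilon s$ of a scalable theory of which $A$ is a model. Let $\rho$ be a valuation in $N$ satisfying $\Gamma$. Approximate it by valuations $\rho_k$ in $A$ that identify the variables identified by $\rho$. The hypotheses relate variables, so for each rational $c>1$ the $\rho_k$ eventually satisfy them with indices multiplied by $c$. Hence $d([\![t]\!]_\rho,[\![s]\!]_\rho)\le c\epsilon$ for all such $c$, and the axiom holds in $N$.

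Its multiple by $2^n$ holds in $N$ for the same reason, so the axiom holds for the metric $2^{-n}d$. It therefore holds in $M$ and in all subalgebras of $M$. ∎

### Independent Planes

A *polynomial* is an operation on $M$ defined by a $\Sigma$-term with constants from $A$. There are countably many polynomials, and they are continuous and act coordinatewise. Two polynomials that agree on $A$ agree on $N$, and hence on $M$.

Let $Z$ be the disjoint union of copies $Z_i$ of $\mathbb R^2$, one for each type.

**Lemma 11.** *There are continuous maps $\varphi:Z_i\to M_i$ with dense image and the following* independence *property. If $z_1,\dots,z_k\in Z$ are distinct and polynomials $p,q$ satisfy $p(\varphi\vec z)=q(\varphi\vec z)$, then $p=q$.*

*Proof.* A *request* is a finite family of pairwise disjoint closed discs in $Z$ with rational centres and radii, each labelled by an element of $A$ of the appropriate type. List all requests as $R_0,R_1,\dots$. By inserting empty requests, we may assume that the discs of $R_n$ lie within distance $n$ of the origins.

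For each $i$, list the finite sequences over $A_i$ as $s^0,s^1,\dots$, allowing repetitions, with $s^m$ of length at most $m$. Let $w_m=(m,0)\in Z_i$. We prescribe the $n$-th coordinate $Z_i\to N_i$ of $\varphi$ as follows.

- On each disc of $R_n$, its value is the label of that disc.
- At $w_m$, its value is $s^m_n$, whenever $s^m$ has length greater than $n$. In that case $m>n$.

These discs and points form a locally finite disjoint family. Surround them by slightly larger disjoint discs. Since $N_i$ is path-connected, we can interpolate radially to a base point and use that base point everywhere else. This gives a continuous map.

The sequence $\varphi(w_m)$ begins with $s^m$, so $\varphi$ has dense image. Given distinct $\vec z$ and any $\vec a$ from $A$ of the same types, some request ensures $\varphi(z_l)_n=a_l$ for all $l$. Thus $p(\varphi\vec z)=q(\varphi\vec z)$ implies $p(\vec a)=q(\vec a)$. ∎

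Let $C$ be the subalgebra generated by $A\cup\varphi(Z)$. Each $y\in C$ can be written as $p(\varphi\vec z)$, where the $\vec z$ are distinct and $p$ depends on all its arguments. By independence, the set $\operatorname{supp}(y)=\{z_1,\dots,z_k\}$ is determined by $y$. For $W\subseteq Z$, the subalgebra generated by $A\cup\varphi(W)$ consists of the elements with support in $W$.

### Selecting the Generators

For $R\subseteq Z\times Z$, write $R(S)=\{u\mid(z,u)\in R\text{ for some }z\in S\}$.

**Lemma 12.** *There is a set $W\subseteq Z$ such that:*

*(a) $W$ meets every uncountable Borel set;*

*(b) if $R$ is analytic and irreflexive, each $R(\{z\})$ is finite, and $R(W)\subseteq W$, then $R(Z)$ is countable.*

*Proof.* By (F2), we can list in order type $\mathfrak c$ the uncountable Borel sets, together with the analytic irreflexive relations that have finite sections and uncountable range. We grow disjoint sets $I$ and $O$, which have size less than $\mathfrak c$ at each stage.

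For a Borel set, add to $I$ one of its points outside $O$. For a relation $R$, the analytic set $R(Z)$ has size $\mathfrak c$. Choose $u\in R(Z)\setminus(I\cup R(O))$ and $z$ with $(z,u)\in R$. Then $z\notin O$ and $z\ne u$. Add $z$ to $I$ and $u$ to $O$. Let $W$ be the final value of $I$. ∎

Put $W_i=W\cap Z_i$ and
$$B=\{y\in C\mid\operatorname{supp}(y)\subseteq W\}.$$
By (a), $W_i$ is dense in $Z_i$, even after countably many points are removed. Hence $\varphi(W_i)$ is dense in $M_i$, and Lemma 10 applies to $B$.

**Lemma 13 (Rigidity).** *For every continuous $g:W_i\to B_j$ there is $b\in B_{i\to j}$ such that $g(z)=b\cdot\varphi(z)$ for all $z\in W_i$.*

*Proof.* By (F1), extend $g$ to a continuous map $G\to M_j$, where $G\subseteq Z_i$ is a $G_\delta$ set. For each polynomial $p$ of result type $j$ that depends on all its arguments, let
$$F_p=\{(z,\vec u)\mid z\in G,\ \vec u\text{ distinct},\ g(z)=p(\varphi\vec u)\}.$$
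This set is closed in the product of $G$ with the σ-compact space of tuples of distinct points. Its projection to $G$ is therefore $F_\sigma$ in $G$. The union of these projections is
$$D=\{z\in G\mid g(z)\in C\}.$$
So $D$ is Borel. It contains $W_i$, so $Z_i\setminus D$ is countable by (a).

Consider the relation
$$R=\{(z,u)\mid z\in D,\ u\in\operatorname{supp}g(z),\ u\ne z\}.$$
It is a countable union of projections of Borel subsets of the $F_p$, hence analytic. It is irreflexive with finite sections, and $R(W)\subseteq W$ because $g(W_i)\subseteq B$. By (b), the set $E=R(Z)$ is countable. Thus $Y=D\setminus E$ is a plane with countably many points removed, and is path-connected.

Let $P$ be the countable set of maps $M_i\to M_j$ of the form $x\mapsto p(x,\varphi\vec u)$, with $\vec u$ from $E$. For $z\in Y$, the support of $g(z)$ lies in $E\cup\{z\}$. So $g(z)=\pi(\varphi z)$ for some $\pi\in P$. Since $z\notin E$, independence shows that $\pi$ is unique.

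The sets $\{z\in Y\mid g(z)=\pi(\varphi z)\}$ thus partition $Y$ into countably many relatively closed pieces. By (F3), every path in $Y$ stays in one piece. Hence a single $\pi$ works on all of $Y$.

Write $\pi(x)=p(x,\varphi\vec u)$, where the $\vec u$ are distinct and $p$ depends on each corresponding argument. For any $z\in W\cap Y$, every $u_l$ lies in $\operatorname{supp}g(z)\subseteq W$. So $\pi$ is defined by a term with parameters in $B$, and (A1) gives $b\in B$ with $\hat b=\pi$. The required equality holds on $W\cap Y$, and by continuity on $W_i$. ∎

*Proof of Theorem 9.* Let $f:B_i\to B_j$ be continuous. Applying Lemma 13 to $f\circ\varphi$ gives $f=\hat b$ on the dense set $\varphi(W_i)$, and hence on $B_i$. In particular, $B$ is full. The remaining claims follow from Lemma 10 and the separability of $M$. ∎

## 5 The Pure λ-Calculus

In this section $\Sigma$ contains only application, there are no axioms, and the calculus is either simply typed or untyped. We write $\twoheadrightarrow$ for β-reduction, or for βη-reduction in the extensional case.

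### An Intrinsic Term Algebra

Fix a countable sorted pseudo-metric space $Y$ and a rational $L>0$. Join any two points of $Y$ at finite distance by a segment of that length. Keep the points dividing these segments in rational ratios, with the path distance, and call them *atoms*.

For each type $i$ and rational $r\in[0,L]$, add an atom $e_i(r)$ of type $i\to i\to i$. Put $d(e_i(r),e_i(r'))=|r-r'|$, and let these atoms be at infinite distance from all others.

Consider λ-terms with atoms as constants, and define two relations.

- $t\approx_cs$ if $t$ and $s$ differ only in their atoms, and corresponding occurrences are at distance at most $c$. This is a step of *cost* $c$.
- $t\equiv s$ if they are related by the congruence generated by $\twoheadrightarrow$, $e_i(0)=\mathsf K$ and $e_i(L)=\mathsf K'$. This is a step of cost $0$.

Let $d(t,s)$ be the infimum of the total costs of finite chains from $t$ to $s$. Let $A(Y,L)$ be the set of terms modulo distance $0$.

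This is a countable intrinsic algebra. Indeed, $t\equiv e(0)ts\approx_Le(L)ts\equiv s$, so $d\le L$. A step of cost $c$ splits into $m$ steps of cost $b$ whenever $mb>c$. Hence, if $d(t,s)<\gamma$, then for all large $n$ there is a chain of exactly $n$ steps $\approx_{\gamma/n}$, separated by $\equiv$.

Cutting such a chain shows that the carriers are intrinsic. Running two such chains in parallel shows that application is non-expansive. Condition (A1) follows from β. Finally, chains are closed under abstraction, so for a fresh variable $x$ we have
$$d(\mathbf 1a,\mathbf 1b)\le d(ax,bx)\le\Xi(\hat a,\hat b).$$

**Lemma 14.** *Suppose $t,s$ contain no $e$-atoms and $d(t,s)<c<L/2$. Then $t\twoheadrightarrow t'$ and $s\twoheadrightarrow s'$ for some $t'\approx_cs'$.*

*Proof.* Atoms are inert under reduction. So if $p\approx_bq$ and $p\twoheadrightarrow p'$, then $q\twoheadrightarrow q'$ for some $q'$ with $p'\approx_bq'$. We call this *transport*.

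For $a<L/2$, let $h_a$ replace $e(r)$ by $\mathsf K$ when $r\le a$, and by $\mathsf K'$ when $r\ge L-a$. We show, by induction on a chain from $t$ to $u$ of cost $a<L/2$, that there are $t',u'$ with
$$t\twoheadrightarrow t',\qquad t'\approx_au',\qquad h_a(u)\twoheadrightarrow u'.$$
Such $t'$ and $u'$ necessarily contain no $e$-atoms. The empty chain is immediate.

Suppose the next step is $u\equiv v$. Then $h_a(u)$ and $h_a(v)$ are convertible. By the Church–Rosser theorem [1], $u'$ and $h_a(v)$ have a common reduct. Transport this reduction of $u'$ to $t'$.

Suppose the next step is $u\approx_bv$, with $a+b<L/2$. Obtain $v^\circ$ from $v$ by making, at the same occurrences, the replacements that $h_a$ makes in $u$. Then $h_a(u)\approx_bv^\circ$ and $h_{a+b}(v^\circ)=h_{a+b}(v)$. Transport gives $v^\circ\twoheadrightarrow v'$ with $u'\approx_bv'$, so $v'$ has no $e$-atoms. Applying $h_{a+b}$ gives $h_{a+b}(v)\twoheadrightarrow v'$, and $t'\approx_{a+b}v'$.

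The lemma is the case $u=s$. ∎

**Theorem 15.** *In the pure calculus, a basic inference is derivable without (Mid) and (Fin) iff it is valid in all standard algebras. The same holds for the extensional calculus and extensional standard algebras.*

*Proof.* Suppose $\Gamma\vdash t\simeq_\epsilon s$ is valid in the standard algebras concerned. Let $Y$ consist of its free variables. As their distance, take the least sum of indices along a chain of hypotheses of $\Gamma$ used in either direction, or $\infty$ if there is no such chain. Choose $L>2\epsilon$.

By Theorem 9, the inference is valid in $A(Y,L)$. Regarding its free variables as atoms, we get $d(t,s)\le\epsilon$. For each rational $c\in(\epsilon,L/2)$, Lemma 14 gives reducts $t'\approx_cs'$.

These are β-equal to terms $u\vec x$ and $u\vec y$, where $\Gamma$ derives each $x_l\simeq_cy_l$. Conversion is derivable with index $0$, by Theorem 6. So $\Gamma$ derives $t\simeq_cs$, and (Arch) concludes. The converse is soundness. ∎

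**Corollary 16.** *Every countable bounded metric space $Y$ embeds isometrically into a separable exponentiable space $X$ such that $X\cong X^X$ in Met and the theory of $X$ is exactly λβη. The same holds for λβ, with $X^X$ a retract of $X$.*

*Proof.* Take the untyped algebra $A(Y,L)$ with $L>2\operatorname{diam}Y$. By Lemma 14, $Y$ embeds isometrically, and two terms without atoms are identified only if they are convertible. Apply Theorem 9. ∎

### A Hausdorff Model

Hofmann and Mislove [13] and Rice [20] prove that the cartesian closed category of Hausdorff k-spaces has no non-trivial compact, or even countably compact, reflexive object. Refining the topology of $B$ gives a non-compact one.

**Theorem 17.** *There is a Hausdorff k-space $X$ with $X\cong X^X$ whose theory is λβη.*

*Proof.* Let $B$ be the extensional algebra of Corollary 16, with $\varphi$ and $W$ as in Section 4. Let $D$ be a countable dense subalgebra of $B$ containing $A$. Give $H=D\cup\varphi(W)$ the metric of $B$.

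Say that $b_k$ *tends to* $b$ if every subsequence has a further subsequence of the form $p(\vec h_k)$, where $p$ is a fixed polynomial, $\vec h_k\to\vec h$ in a finite power of $H$, and $p(\vec h)=b$. This implies metric convergence, so limits are unique. Constant sequences tend to their value, and subsequences inherit limits. Moreover, a sequence tends to $b$ as soon as every subsequence has a subsequence tending to $b$.

By Kisyński's theorem [15], a convergence with these properties is exactly the convergence of a sequential topology. Call the resulting space $X$. Its topology refines the metric one, so it is a Hausdorff k-space.

A k-space that injects continuously into a metric space is sequential, because its compact subsets are metrizable. This applies to the k-product $X\times X$. Application is sequentially continuous, so $a\mapsto\hat a$ is a continuous injection $X\to X^X$.

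*The map is onto.* The closure of $\varphi(W)$ in $X$ contains $D$. Every element $p(\vec h)$ is a limit of elements $p(\vec d_k)\in D$. So both $D$ and $\varphi(W)$ are dense in $X$. Also, $\varphi:W\to X$ is continuous. For continuous $f:X\to X$, Lemma 13 therefore gives $f=\hat b$ on $\varphi(W)$, and hence on $X$.

*The inverse is continuous.* The space $X^X$ injects continuously into the metrizable space $M^D$, so it is sequential. Suppose $\hat a_k\to\hat a$. Then $a_kx$ tends to $ax$ for every $x$. Choose $z\in W$ outside the supports of all the $a_k$ and of all elements of $D$.

Given a subsequence, pass to a further one along which
$$a_k\cdot\varphi(z)=p(\varphi(z),\vec h_k),$$
where $\vec h_k\to\vec h$ in a power of $H$ and no component of $\vec h_k$ equals $\varphi(z)$. This is possible because, along a subsequence, each component either always or never equals $\varphi(z)$.

Now $z$ lies in no support of $a_k$ or $\vec h_k$. By independence, $a_kx=p(x,\vec h_k)$ for all $x$. By extensionality, $a_k=q(\vec h_k)$ for the polynomial $q(\vec y)=[\![\lambda x.p(x,\vec y)]\!]$. So this subsequence tends to $q(\vec h)$. That element has the same applicative behaviour as $a$, and hence equals $a$. Thus $a_k$ tends to $a$.

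Application is unchanged, so the theory of $X$ is that of $B$. ∎

## 6 Metric Constraints

One would like Theorem 8 to hold for all theories, with no additional rules, and for complete spaces. We show that each of these strengthenings is false.

### The Additional Rules

**Proposition 18.** *There is a scalable untyped theory $\mathcal U$ such that $x\simeq_0y$ is valid in all its full models but is not derivable in $\vdash_{\mathcal U}$.*

*Proof.* Take the axioms $x\simeq_\epsilon y,\ y\simeq_\epsilon z\vdash x\simeq_\epsilon z$. The term model of λβη with the discrete metric satisfies them, so the equation is not derivable.

Suppose a full model has points $a\ne b$. Send $x$ to $b$ if $d(x,a)<d(a,b)$, and to $a$ otherwise. The ultrametric inequality makes this map non-expansive. It has no fixed point, whereas every representable map has one. ∎

### Complete Carriers

**Proposition 19.** *No non-trivial untyped standard algebra is a complete metric space.*

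*Proof.* Let $X$ be one, and write $\Lambda(\hat a)=\mathbf 1a$. Put $2r=d(\mathsf K,\mathsf K')=\operatorname{diam}X$. The Church numerals $n_1,n_2,\dots$ are pairwise at distance $2r$, since a term sends any two of them to $\mathsf K$ and $\mathsf K'$.

Almost shortest paths from $\mathsf K$ to $\mathsf K'$ give non-expansive maps $\gamma_k:[0,r]\to X$ with $\gamma_k(0)=\mathsf K$ and $d(\gamma_k(r),\mathsf K)\ge r-1/k$. For $t\in[0,r]$, let
$$f_t(x)=\gamma_k\big(\min(t,\ r-d(x,n_k))\big)\quad\text{if }d(x,n_k)<r,$$
and let $f_t(x)=\mathsf K$ outside these disjoint balls.

Then $d(f_tx,f_{t'}y)\le\max(|t-t'|,d(x,y))$. This is clear within one ball, and otherwise follows by passing through $\mathsf K$. So $\gamma(t)=\Lambda(f_t)$ is non-expansive in $t$. Evaluating at the $n_k$ gives $d(\gamma(0),\gamma(r))=r$.

For $P\subseteq X$, put $c(P)=\Lambda\big(x\mapsto\gamma(\max(0,r-d(x,P)))\big)$, and let $F(S)=\{c(P)\mid P\subseteq S\}$. Suppose $S$ is *$r$-separated*, meaning that distinct points are at distance at least $r$. Evaluating at points of $S$ shows that $F(S)$ is $r$-separated and has size $2^{|S|}$.

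The operator $F$ is monotone. Iterating it transfinitely from $\emptyset$ gives an increasing chain of $r$-separated subsets of $X$ that never stabilizes, which is impossible. ∎

### Countability and Scalability

For the last two counterexamples we need some intrinsic algebras that are not full.

Consider sets equipped with a pre-metric (a symmetric distance vanishing on the diagonal), a partial order, and reflexive relations $\sim_s$ for $s\in\mathbb R$. Morphisms are monotone, non-expansive, and preserve each $\sim_s$. This category is cartesian closed. The exponential is the set of morphisms with $\Xi$, the pointwise order, and $f\sim_sg$ iff $x\sim_sy$ implies $fx\sim_sgy$.

Call an object *good* if it has binary meets, $\wedge$ is a morphism, and $\mathbb R$ acts on it by order automorphisms $x\mapsto x+\alpha$ that carry $\sim_s$ onto $\sim_{s+\alpha}$ and satisfy
$$d(x,y)\le\alpha\iff x\le y+\alpha\ \text{ and }\ y\le x+\alpha\qquad(\alpha\ge0).\tag{†}$$

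**Lemma 20.** *Interpreting the base types by bounded retracts of good objects gives an intrinsic extensional algebra over the simple types.*

*Proof.* In a good object, (†) makes $d$ a metric. If $d(x,y)\le\alpha+\beta$, then $(x+\alpha)\wedge(y+\beta)$ is within $\alpha$ of $x$ and within $\beta$ of $y$. So bounded retracts of good objects are intrinsic. Exponentials preserve retracts and boundedness of the codomain. It remains to see that they preserve goodness.

Take pointwise meets and $(f+\alpha)(x)=f(x-\alpha)+\alpha$. Only (†) needs checking. If $\Xi(f,g)\le\alpha$, then $d(fx,g(x-\alpha))\le\alpha$. So $f\le g+\alpha$, and symmetrically $g\le f+\alpha$. Conversely, assume these inequalities, and let $d(x,y)\le\delta$ with $\delta\ge\alpha$. Then
$$fx\le f(y+\delta)\le g(y+\delta-\alpha)+\alpha\le gy+\delta,$$
and symmetrically $gy\le fx+\delta$. Hence $\Xi(f,g)\le\alpha$. ∎

The real line, with its usual order and distance, is good for each of the following choices of $a\sim_sb$:

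1. $a=b$;
2. always;
3. $|a-b|\le r$, for a fixed $r$;
4. $a$ and $b$ lie in a common interval $[s+n,s+n+1]$, with $n\in\mathbb Z$.

Each relation is a sublattice of $\mathbb R^2$ containing the diagonal, so closed intervals are retracts. Below we use two base types, $o$ and $o'$.

**Proposition 21.** *Theorem 8 fails for an unconditional theory over a signature of size $\mathfrak c$.*

*Proof.* Take constants $c_t:o'$ for $t\in[0,1]$, and a unary symbol $g$ from $o'$ to $o$. The axioms are $\vdash c_s\simeq_\epsilon c_t$ for $\epsilon\ge|s-t|$, and $\vdash fx\simeq_0fy$ for a variable $f:o\to o'$.

Interpret $o'$ and $o$ by $[0,1]$, with relations 1 and 2 respectively. Let $c_t=t$ and let $g$ be the identity. All morphisms from $o$ to $o'$ are constant, so this is an intrinsic model. Hence $gc_0\simeq_0gc_1$ is not derivable in $\vdash^*_{\mathcal U}$.

Suppose $\delta=d(gc_0,gc_1)>0$ in a standard model. For $0\le t'-t\le\delta$, the map $x\mapsto c_{\min(t',\,t+d(x,gc_0))}$ is non-expansive, and hence constant. So $c_t=c_{t'}$. It follows that $c_0=c_1$, a contradiction. ∎

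**Proposition 22.** *Theorem 8 fails for a non-scalable theory over a countable signature.*

*Proof.* Take constants $\bar0,\bar1:o$, a unary symbol $q$ on $o$, and a ternary symbol $k$ from $o$ to $o'$. Let $m(x,y,z)$ abbreviate the two hypotheses $z\simeq_{2/3}x$ and $z\simeq_{2/3}y$. For a rational $r$ chosen below, the axioms are:

- $\vdash x\simeq_1q(x)$;
- $x\simeq_\epsilon x',\ y\simeq_\epsilon y',\ m(x,y,z),\ m(x',y',z')\vdash k(x,y,z)\simeq_\epsilon k(x',y',z')$, for all $\epsilon$;
- $\vdash f\bar0\simeq_rf\bar1$, for a variable $f:o\to o'$.

In a standard model, every $x$ admits some $z$ with $m(x,qx,z)$. By the second axiom, $x\mapsto k(x,qx,z)$ is well defined and non-expansive. It is therefore representable, so the model validates
$$m(\bar0,q\bar0,z),\ m(\bar1,q\bar1,z')\ \vdash\ k(\bar0,q\bar0,z)\simeq_rk(\bar1,q\bar1,z').\tag{‡}$$

We now refute (‡) in an intrinsic model. Interpret $o$ by $[0,2]$ with relation 4. Let $\bar0=0$, $\bar1=1$ and $q(x)=\min(x+1,2)$, which is a morphism. Writing $a^+=\max(a,0)$, define on $[0,2]^3$
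$$F=x(5-x)+y(1+y),\qquad w=(1-x)^+\big(z-x-\tfrac23\big)^+-x\big(y-z-\tfrac23\big)^+.$$
The function $w$ is Lipschitz, is nondecreasing in $z$, and vanishes when $m(x,y,z)$ holds. The derivatives of $F$ in $x$ and $y$ are at least $1$. So $F+\eta w$ is monotone for small $\eta>0$.

The pairs of triples $(x,y,z),(x',y',z')$ related by some $\sim_s$ form a compact symmetric set. On this set the increment of $F$ is
$$(x'-x)(5-x-x')+(y'-y)(1+y+y')\le8,$$
with equality only when $(x,y,x',y')=(0,1,1,2)$. In that case $s$ is an integer, so we cannot have both $z\le\frac23$ and $z'\ge\frac43$. The increment of $w$ is then
$$-\big(\tfrac43-z'\big)^+-\big(z-\tfrac23\big)^+<0.$$
By compactness, for small $\eta>0$ the increments of $F+\eta w$ on related triples are bounded by some $\mu<8$.

Choose $\kappa>0$ so that both $\kappa F$ and $k=\kappa(F+\eta w)$ are non-expansive. Choose a rational $r$ with $\kappa\mu\le r<8\kappa$. Interpret $o'$ by a closed interval containing the range of $k$, with relation 3. Then $k$ is a morphism, and Lemma 20 gives an intrinsic algebra.

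The first axiom clearly holds. The second holds because $k=\kappa F$ wherever $m$ holds, and the third because $0\sim_01$. But $z=\frac12$ and $z'=\frac32$ satisfy the hypotheses of (‡), while its two sides are at distance $8\kappa>r$. So (‡) is not derivable in $\vdash^*_{\mathcal U}$. ∎

## 7 Conclusions

**Contributions.** For scalable theories over countable signatures, the general models in the completeness theorem of [6] can be replaced by standard models in Met. The cost is two rules, which express that the carriers are bounded and exponentiable. For basic inferences of the pure calculus there is no cost.

**Related Work.** Our framework and the notion of quantitative λ-algebra come from [6], building on [17]. Dahlqvist and Neves [5], and Neves and Salgado [19], prove completeness for linear and graded calculi over classes of enriched categories, using a monoidal rather than cartesian product. Other approaches to non-linear calculi use ultrametrics [10], partial metrics [16] or differential logical relations [7].

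Algebras in which all continuous maps are representable are studied by Barendregt and van Mill [2]. Di Gianantonio, Honsell and Plotkin [8] obtain an $\omega_1$-continuous ordered model with theory λβη. Our results do not address the corresponding problem for Scott-continuous models.

Two ingredients of Section 4 have classical origins. Lemma 11 is a continuous variant of the independent families behind the Hewitt–Marczewski–Pondiczery theorem. Eliminating maps by $G_\delta$ extension and transfinite diagonalization goes back to Kuratowski and Sierpiński, and is used by de Groot [12] to build rigid spaces. Trnková [21] realizes certain free clones as the clones of continuous operations of metrizable spaces. Theorem 9 differs in preserving a prescribed metric algebra together with its scalable theory.

**Perspectives.** We have no axiomatization of standard validity for non-scalable theories or uncountable signatures. The proof of Proposition 22 suggests that the former needs a rule of definite description. We have not treated full algebras whose carriers fail to be exponentiable, and we do not know whether the space of Theorem 17 is Tychonoff. Finally, our construction uses the axiom of choice, and an explicit reflexive object in Met would be of interest.
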